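\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Mixed identities and algebraic closure in permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a group acts on an infinite set so that every finite set has
finite algebraic closure, then all its mixed identities are singular. This
settles the conjecture of Bodirsky, Schneider and Thom on oligomorphic groups
and extends theorems of Ab\'{e}rt and of Marimon and Pinsker.

For second countable locally compact groups with the analogous property we
show that every nonsingular equation with constants fails almost surely. We
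give applications to weakly branch groups, automorphism groups of regular
trees and infinite unitriangular groups.
\end{abstract}

\section{Introduction}

Let $G$ be a group of permutations of a set $X$. For a finite set
$Y\subseteq X$ we write $G_{Y}$ for its pointwise stabilizer. The
\emph{algebraic closure} $\acl(Y)$ is the union of the finite orbits of
$G_{Y}$. A \emph{word with constants} is an element $w\in G\ast F_{k}$, where
$F_{k}$ is free on $f_{1},\ldots ,f_{k}$. It is a \emph{mixed identity} of $G$
if $w(g)=1$ for all $g=(g_{1},\ldots ,g_{k})\in G^{k}$. Deleting the constants
from $w$ leaves an element of $F_{k}$, the \emph{content} of $w$, and $w$ is
called \emph{singular} if its content is trivial. Thus a nontrivial group law
is a nonsingular mixed identity without constants. Our main result is the
following.

\begin{theorem}
\label{main}Suppose that $X$ is infinite and that $\acl(Y)$ is finite for every
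finite $Y\subseteq X$. Then every mixed identity of $G$ is singular. Moreover,
if $w$ is nonsingular then the solutions of $w(g)=1$ form a nowhere dense
subset of $G^{k}$ in the topology of pointwise convergence.
\end{theorem}

Ab\'{e}rt \cite{abert} proved that $G$ satisfies no law if it \emph{separates}
$X$, a condition equivalent to $\acl(Y)=Y$ for all finite $Y$. Marimon and
Pinsker \cite{marpin} recently obtained the conclusion of Theorem \ref{main}
for separating actions. The analogue of Theorem \ref{main} for semigroup words,
where inverses do not occur, appears in \cite{monoids}.

Singular identities cannot be excluded: $\Sym(X)$ satisfies
$[f_{1},\tau ]^{6}=1$ for any transposition $\tau $. Nor is it enough to bound
the number of fixed points of $G_{Y}$. Following the lamplighter example of
\cite{abert}, let $(C_{2}\wr \mathbb{Z})\wr \mathbb{Z}$ act on
$C_{2}\times \mathbb{Z}\times \mathbb{Z}$. The stabilizer of $n$ points fixes at
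most $2n$ points and has an infinite orbit, but the group is soluble.

The group $G$ is \emph{oligomorphic} if it has finitely many orbits on $X^{n}$
for every $n$. Theorem \ref{main} proves Conjecture 1 of Bodirsky, Schneider
and Thom \cite{bst}.

\begin{corollary}
\label{oligo}Every mixed identity of an oligomorphic permutation group on an
infinite set is singular. In particular, this holds for the automorphism group
of every countably infinite $\omega $-categorical structure.
\end{corollary}

These groups were known to satisfy no law by Macpherson \cite{mac}. The
conjecture was verified in \cite{bst} for words with no subword of the form
$f_{i}^{\pm 1}cf_{i}^{\mp 1}$ and for a number of particular groups, and in
\cite{marpin} for the groups with a separating action or with a suitable
modular geometry.

We obtain Theorem \ref{main} from a result in which closures may be infinite. A
\emph{$G$-invariant closure} assigns to each finite $Y\subseteq X$ a set
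$\cl(Y)\supseteq Y$ in such a way that $\cl(Y^{g})=\cl(Y)^{g}$ for $g\in G$, and
$\cl(Z)\subseteq \cl(Y)$ for every finite $Z\subseteq \cl(Y)$. We abbreviate
$\cl(Y\cup \{x\})$ to $\cl(Y,x)$. Consider the following two conditions, in
which $Y$, $Y'$ and $Z$ denote finite sets.

\begin{itemize}
\item[(S)] We have $\cl(\emptyset )\neq X$, and if $x\notin \cl(Y)$ then the
orbit $x^{G_{Y}}$ is not contained in any set of the form $\cl(Z)$.

\item[(E)] If $x\notin \cl(Y)$ then there is $Y'\supseteq Y$ such that
$x\notin \cl(Y')$, but $x\in \cl(Y',s)$ for all
$s\in \cl(Y,x)\setminus \cl(Y')$.
\end{itemize}

Condition (S) generalises separation. Condition (E) is a weak form of the
exchange axiom for matroids, which is the case $Y'=Y$.

\begin{theorem}
\label{closure}If $X$ carries a $G$-invariant closure satisfying (S) and (E),
then both conclusions of Theorem \ref{main} hold.
\end{theorem}

The general theorem of \cite{marpin} assumes that the closure is a modular
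matroid satisfying a higher version of Neumann's lemma. Theorem \ref{closure}
needs neither exchange nor modularity, and (S) concerns only one point at a
time. With the linear span as closure it recovers the case of infinite
dimensional general linear groups, treated in \cite{linear} and \cite{marpin}.
A non-modular example is the automorphism group of the field $\mathbb{C}$, with
$\cl(Y)$ the field-theoretic algebraic closure of $\mathbb{Q}(Y)$. We do not
know whether (E) can be omitted. We also note that \cite{marpin} contains a
separate result on micro-supported actions, which we do not address.

We now turn to random elements. Let $G$ be a second countable locally compact
group acting on $X$ with closed point stabilizers. Each orbit is then a coset
space of $G$, and a subset of it is \emph{null} if its preimage in $G$ has Haar
measure zero. Here the role of finite orbits is taken by countable ones.

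\begin{theorem}
\label{random}Let $G$ be a second countable locally compact group acting on an
uncountable set $X$ with closed point stabilizers. Suppose that for every
finite $Y\subseteq X$ the union of the countable orbits of $G_{Y}$ is
countable. If $w$ is nonsingular, then $w(g)\neq 1$ for almost all
$g\in G^{k}$. Moreover, if $O$ is an uncountable orbit of $G$, then for almost
all $g$ the fixed points of $w(g)$ in $O$ form a null set.
\end{theorem}

So random elements are free even modulo a countable subgroup given in advance.

\begin{corollary}
\label{retract}Let $G$ be as in Theorem \ref{random} and let $C\leq G$ be
countable. Then for almost all $g\in G^{k}$ the group
$F=\langle g_{1},\ldots ,g_{k}\rangle $ is free of rank $k$ and
$\langle C,F\rangle =N\rtimes F$, where $N$ is the normal closure of $C$ in
$\langle C,F\rangle $. The same holds for a comeagre set of $g$ if $G$ is as in
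Theorem \ref{main}, $X$ is countable and $G$ is closed in $\Sym(X)$.
\end{corollary}

For words without constants and separating actions, Theorem \ref{random} is the
probabilistic theorem of \cite{abert}, although second countability is not
assumed there. With constants, the closest result we know is due to Ab\'{e}rt
and Glasner \cite{abgla}: a countable group acting almost freely on a regular
tree and a random automorphism of the tree generate their free product. In
Corollary \ref{retract} nothing is assumed about the action of $C$, and the
product need not be free. In another direction, Fari\~{n}a-Asategui and Radi
\cite{farrad} show that random subgroups of certain branch groups act freely on
the boundary.

\begin{corollary}
\label{examples}Let $G$ be a profinite weakly branch group on a locally finite
rooted tree, the automorphism group of a regular tree of finite degree at least
$3$, or the group of upper unitriangular $\mathbb{N}\times \mathbb{N}$ matrices
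over $\mathbb{F}_{p}$. Then the solutions of any nonsingular equation with
constants in $G$ form a set of measure zero.
\end{corollary}

As in \cite{abert}, the proofs follow a point through the word and try to make
each step land on a new point. This can fail only at a subword $vcv^{-1}$ where
$c$ sends points into their own closure. Such constants are called slender in
\cite{bst}, and the device of deleting small constants from a word is used in
\cite{linear} and \cite{bst} for linear and symmetric groups. What we add is a
local version of it. When the construction fails, it fails on a whole orbit of
some $G_{B}$. We pass to a smaller orbit on which the dependence can be
reversed, and delete the constant there. The deletion changes the value of the
word, but it is compatible with the stronger assertion that $w(g)$ moves some
point \emph{out of its closure}, and this is what we prove by induction.

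\section{Proofs}

We begin with notation and two lemmas that serve for both Theorem \ref{closure}
and Theorem \ref{random}. Let $\cl$ be a $G$-invariant closure on $X$. Note that
$\cl$ is monotone and that $G_{Y}$ preserves $\cl(Y)$.

A \emph{letter} is one of $f_{1}^{\pm 1},\ldots ,f_{k}^{\pm 1}$. We write a word
with constants as
\begin{equation*}
w=c_{0}v_{1}c_{1}\cdots v_{n}c_{n},
\end{equation*}
where the $v_{j}$ are letters and $c_{j}\in G$. The expression need not be
reduced, and we call $n$ its length. If $w$ is nonsingular then $n\geq 1$. Put
$u_{0}=1$, and for $1\leq j\leq n$ put
\begin{equation*}
u_{j}=c_{0}v_{1}\cdots c_{j-1}v_{j},\qquad r_{j}=v_{j+1}c_{j+1}\cdots v_{n}c_{n},
\end{equation*}
so that $w=u_{j}c_{j}r_{j}$. An index $1\leq j<n$ is \emph{critical} if
$v_{j+1}=v_{j}^{-1}$. In that case $w^{(j)}=u_{j}r_{j}$ has the same content as
$w$ and has an expression of length $n-2$.

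A \emph{cell over $B$} is an orbit $P=z^{G_{B}}$, where $B$ is finite and
$z\notin \cl(B)$. We regard the \emph{base} $B$ as part of the data. If $c\in G$
then $P^{c}$ is a cell over $B^{c}$.

Given $h\in G^{k}$ and finite sets $A_{1},\ldots ,A_{k}\subseteq X$, we call
\begin{equation*}
K=\{g\in G^{k}\mid g_{i}\text{ agrees with }h_{i}\text{ on }A_{i}\text{ for all }i\}
\end{equation*}
a \emph{box}. Again the sets $A_{i}$ are part of the data. Put
$A_{K}(f_{i})=A_{i}$ and $A_{K}(f_{i}^{-1})=A_{i}^{h_{i}}$. For any letter $v$,
the element $v(h)$ maps $A_{K}(v)$ onto $B=A_{K}(v^{-1})$, and the values $v(g)$
with $g\in K$ form the coset $v(h)G_{B}$. Hence for $a\in X$ the set
\begin{equation*}
P=\{a^{v(g)}\mid g\in K\}
\end{equation*}
is an orbit of $G_{B}$, and it is a cell over $B$ if $a\notin \cl(A_{K}(v))$. For
$y\in P$ the set $K_{y}=\{g\in K\mid a^{v(g)}=y\}$ is a box. Its data are
obtained by adding $a$ to $A_{K}(v)$ and $y$ to $A_{K}(v^{-1})$. We refer to the
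partition of $K$ into the boxes $K_{y}$ as \emph{splitting} $K$ at $(a,v)$.

A box $K$ \emph{freezes} a finite set $Z$ along a word $u$ if, for each
$z\in Z$, the point $z^{u(g)}$ does not depend on $g\in K$. Follow the points of
$Z$ through $u$, splitting at every letter. After a bounded number of rounds,
any given box is partitioned into boxes that freeze $Z$ along $u$. If $K$
freezes the base $Z$ of a cell $O$ along $u$, then $u(g')u(g)^{-1}\in G_{Z}$ for
all $g,g'\in K$. So the cell $O^{u(g)}$ and its base do not depend on $g\in K$.

We say that $K$ is \emph{adapted} to $w$ and $O$ if it freezes the base of $O$
along each of $u_{1},\ldots ,u_{n}$. In this case we write
\begin{equation*}
O_{j}=O^{u_{j}(g)}\qquad (g\in K).
\end{equation*}

In the next two lemmas $K$ is adapted to $w$ and $O$. Given $x\in O$ and
$1\leq j\leq n$, call a box $L\subseteq K$ \emph{$j$-fresh} for $x$ if the point
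$a_{j}=x^{u_{j-1}(g)c_{j-1}}$ is the same for all $g\in L$ and lies outside
$\cl(A_{L}(v_{j}))$.

\begin{lemma}
\label{step}Let $L$ be $j$-fresh for $x$. Then $P=\{x^{u_{j}(g)}\mid g\in L\}$ is
a cell over $B=A_{L}(v_{j}^{-1})$, it is contained in $O_{j}$, and $L$ splits
into the boxes $L_{y}=\{g\in L\mid x^{u_{j}(g)}=y\}$, $y\in P$. Moreover:
\begin{enumerate}
\item[(a)] if $j$ is critical, then $L_{y}$ is $(j+1)$-fresh whenever
$y^{c_{j}}\notin \cl(B,y)$;

\item[(b)] if $j<n$ is not critical, then there is a finite set $D$ such that
$L_{y}$ is $(j+1)$-fresh whenever $y\notin \cl(D)$.
\end{enumerate}
\end{lemma}

\textbf{Proof. }Split $L$ at $(a_{j},v_{j})$. This gives the first assertion,
where $P\subseteq O_{j}$ because $x\in O$ and $L\subseteq K$. On $L_{y}$ we have
$a_{j+1}=y^{c_{j}}$. If $j$ is critical then $A_{L_{y}}(v_{j+1})=B\cup \{y\}$.
Otherwise $A=A_{L_{y}}(v_{j+1})$ does not depend on $y$, and we take
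$D=A^{c_{j}^{-1}}$. $\Box $

\bigskip

The second lemma allows us to delete a critical constant.

\begin{lemma}
\label{delete}Let $Y$ be finite, let $j$ be critical and let $P\subseteq O_{j}$
be a cell over $B$. Let $L\subseteq K$ be a box that freezes $B$ along
$u_{j}^{-1}$ and along $r_{j}$. Then the cell $O'=P^{u_{j}(g)^{-1}}\subseteq O$
and the finite set $Y'=Y\cup B^{r_{j}(g)}$ do not depend on $g\in L$. Let
$x\in O'$, $g\in L$ and $z=x^{u_{j}(g)}\in P$. If
\begin{equation*}
z\in \cl(B,z^{c_{j}})\quad \text{and}\quad x^{w(g)}\in \cl(Y,x),
\end{equation*}
then $x^{w^{(j)}(g)}\in \cl(Y',x)$.
\end{lemma}

\textbf{Proof. }The first assertion follows from the definition of freezing.
The element $r_{j}(g)$ maps $z$ to $x^{w^{(j)}(g)}$ and $z^{c_{j}}$ to
$x^{w(g)}$. Applying it to $z\in \cl(B,z^{c_{j}})$ we get
\begin{equation*}
x^{w^{(j)}(g)}\in \cl(B^{r_{j}(g)},x^{w(g)})\subseteq \cl(Y',x),
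\end{equation*}
since both $B^{r_{j}(g)}$ and $x^{w(g)}$ lie in $\cl(Y',x)$. $\Box $

\bigskip

The obstacle in Lemma \ref{step} is the relation $z^{c}\in \cl(B,z)$, while
Lemma \ref{delete} uses the opposite relation $z\in \cl(B,z^{c})$. Condition (E)
takes us from one to the other.

\begin{lemma}
\label{reverse}Assume (S) and (E). Let $P$ be a cell over $B$ and let $c\in G$
satisfy $z^{c}\in \cl(B,z)$ for all $z\in P$. Then there is a cell
$P'\subseteq P$, over a finite set $B'$, such that $z\in \cl(B',z^{c})$ for all
$z\in P'$.
\end{lemma}

\textbf{Proof. }Fix $z_{0}\in P$. Let $D\supseteq B$ be the finite set obtained
by applying (E) to $z_{0}$ and $B$. Then $Q=z_{0}^{G_{D}}\subseteq P$ is a cell
over $D$. As $G_{D}$ fixes $B$ and $D$ pointwise, every $z\in Q$ inherits the
property
\begin{equation}
z\in \cl(D,s)\quad \text{for all }s\in \cl(B,z)\setminus \cl(D).  \label{exch}
\end{equation}
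Put $B'=D\cup D^{c^{-1}}$. By (S) there is $z_{1}\in Q\setminus \cl(B')$. Let
$P'=z_{1}^{G_{B'}}\subseteq Q$. If $z\in P'$ then $z\notin \cl(D^{c^{-1}})$, that
is, $z^{c}\notin \cl(D)$. So (\ref{exch}) applies to $s=z^{c}$ and gives
$z\in \cl(D,z^{c})\subseteq \cl(B',z^{c})$. $\Box $

\begin{proposition}
\label{escape}Assume (S) and (E). Let $w$ be nonsingular, let $O$ be a cell, $K$
a box and $Y$ a finite set. Then there are $x\in O$ and $g\in K$ with
$x^{w(g)}\notin \cl(Y,x)$.
\end{proposition}

\textbf{Proof. }We argue by induction on the length $n$, for all $w$, $O$, $K$
and $Y$ simultaneously. Shrinking $K$, we may assume that it is adapted to $w$
and $O$.

Suppose first that there are a critical index $j$ and a cell $P\subseteq O_{j}$
over some $B$ such that $z^{c_{j}}\in \cl(B,z)$ for all $z\in P$. By Lemma
\ref{reverse} there is a cell $P'\subseteq O_{j}$ over some $B'$ with
$z\in \cl(B',z^{c_{j}})$ for all $z\in P'$. Choose a box $L\subseteq K$ that
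freezes $B'$ along $u_{j}^{-1}$ and $r_{j}$, and let $O'$ and $Y'$ be given by
Lemma \ref{delete} for the cell $P'$. The word $w^{(j)}$ is nonsingular and
shorter than $w$. By induction there are $x\in O'$ and $g\in L$ with
$x^{w^{(j)}(g)}\notin \cl(Y',x)$. Lemma \ref{delete} now shows that
$x^{w(g)}\notin \cl(Y,x)$.

Suppose next that there are no such $j$ and $P$. This includes the case $n=1$.
By (S) we can choose $x\in O$ with $x^{c_{0}}\notin \cl(A_{K}(v_{1}))$, so that
$K$ is $1$-fresh for $x$. Let $j<n$, let $L$ be $j$-fresh, and let $P$ and $B$
be as in Lemma \ref{step}. If $j$ is critical, our assumption provides $y\in P$
with $y^{c_{j}}\notin \cl(B,y)$. If $j$ is not critical, (S) provides
$y\in P\setminus \cl(D)$, with $D$ as in Lemma \ref{step}(b). In both cases
$L_{y}$ is $(j+1)$-fresh.

In this way we reach an $n$-fresh box $L$. As $g$ runs over $L$, the point
$x^{w(g)}=x^{u_{n}(g)c_{n}}$ runs over a cell. By (S) this cell is not contained
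in $\cl(Y,x)$. $\Box $

\bigskip

\textbf{Proof of Theorem \ref{closure}. }Cells exist because
$\cl(\emptyset )\neq X$. Let $w$ be nonsingular. By Proposition \ref{escape},
every box contains a tuple $g$ such that $w(g)$ moves some point. The boxes
form a base for the topology of $G^{k}$ and the solution set of $w(g)=1$ is
closed, so this set is nowhere dense. In particular $w$ is not a mixed
identity. $\Box $

\bigskip

\textbf{Proof of Theorem \ref{main}. }We apply Theorem \ref{closure} to $\acl$.
Clearly $Y\subseteq \acl(Y)$ and $\acl(Y^{g})=\acl(Y)^{g}$. If
$Z\subseteq \acl(Y)$ is finite then $G_{Y\cup Z}$ has finite index in $G_{Y}$.
Hence a point with finite $G_{Z}$-orbit has finite $G_{Y}$-orbit, and
$\acl(Z)\subseteq \acl(Y)$. Condition (S) holds because $X$ and all cells are
infinite, while closures are finite.

For (E), let $x\notin \acl(Y)$. Choose $Y'$ maximal subject to
$Y\subseteq Y'\subseteq \acl(Y,x)$ and $x\notin \acl(Y')$. This is possible since
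$\acl(Y,x)$ is finite. For $s\in \acl(Y,x)\setminus \acl(Y')$ the set
$Y'\cup \{s\}$ is strictly larger than $Y'$, so $x\in \acl(Y',s)$. $\Box $

\bigskip

\textbf{Proof of Corollary \ref{oligo}. }Since $G$ has finitely many orbits on
$X^{|Y|+1}$, the group $G_{Y}$ has finitely many orbits on $X$. Therefore
$\acl(Y)$ is finite and Theorem \ref{main} applies. Automorphism groups of
countable $\omega $-categorical structures are oligomorphic by the theorem of
Engeler, Ryll-Nardzewski and Svenonius. $\Box $

\bigskip

We now prepare for Theorem \ref{random}, whose hypotheses we assume until the
end of its proof. They imply that $G$ has an uncountable orbit, and they are
inherited by every such orbit. So we may take $X$ to be an uncountable coset
space of $G$. With the quotient topology it is locally compact, Hausdorff and
second countable, and the action is continuous.

Let $\cl(Y)$ be the union of the countable orbits of $G_{Y}$. This is a
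$G$-invariant closure, by the argument used for $\acl$ with countable index in
place of finite index. Closures are countable and cells are uncountable.

For fixed $Y$ the relation $y\in \cl(Y,x)$ is Borel in $X\times X$. Indeed, by
Baire's theorem and second countability, it holds if and only if
$G_{Y\cup \{x,y\}}$ is open in $G_{Y\cup \{x\}}$. This means that for some member
$U$ of a countable base of open neighbourhoods of $1$, no $h\in U\cap G_{Y}$
fixes $x$ and moves $y$. For given $U$, the triples $(h,x,y)$ with
$h\in U\cap G_{Y}$, $x^{h}=x$ and $y^{h}\neq y$ form a locally closed, hence
$\sigma $-compact, set. Its projection to $X\times X$ is therefore Borel.

We give each orbit of $G_{B}$ the image of the Haar measure class of $G_{B}$.
A box is a coset of a closed subgroup of $G^{k}$, and we give it the translate
of the Haar measure class of that subgroup. Products carry the product class.
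Since Haar null sets are preserved by translations, inversion and isomorphisms,
these classes do not depend on the choice of base points. We use three standard
facts.

\begin{itemize}
\item[(N1)] A countable subset of a cell is null. Indeed, a closed subgroup of
uncountable index has measure zero, as Haar measure is $\sigma $-finite.

\item[(N2)] Translation by an element of $G$ maps the null sets of a cell to
those of the image cell. So if $K$ freezes the base of $O$ along $u$, then by
Fubini's theorem the bijection $(x,g)\mapsto (x^{u(g)},g)$ from $O\times K$ to
$O^{u(g)}\times K$ preserves null sets in both directions.

\item[(N3)] Let $M\leq H$ be closed subgroups of a second countable locally
compact group and let $S\subseteq H$ be Borel. If $\{m\in M\mid mh\in S\}$ is null
in $M$ for almost all $h\in H$, then $S$ is null in $H$. This is Fubini's
theorem for the set $\{(m,h)\mid mh\in S\}$.
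\end{itemize}

When a box $K$ is split at $(a,v)$, the parts $K_{y}$ correspond to the right
cosets of a point stabilizer in $G_{B}$, where $B=A_{K}(v^{-1})$. So by (N3), a
Borel subset of $K$ is null if it is null in $K_{y}$ for almost all $y$. The
same holds for $O\times K$ and the sets $O\times K_{y}$. Applying this
repeatedly, we see that in proving a Borel subset of $O\times K$ to be null we
may assume that $K$ freezes any given finite sets along finitely many given
words.

The following lemma takes the place of Lemma \ref{reverse}. It does not need
condition (E).

\begin{lemma}
\label{aereverse}Let $P$ be a cell over $B$ and let $c\in G$. Then for almost all
$z\in P$, the relation $z^{c}\in \cl(B,z)$ implies $z\in \cl(B,z^{c})$.
\end{lemma}

\textbf{Proof. }Fix $z_{0}\in P$ and write $z=z_{0}^{h}$ with $h\in G_{B}$. If the
implication fails for $z$, then $s=z^{ch^{-1}}$ satisfies $s\in \cl(B,z_{0})$ and
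$z_{0}\notin \cl(B,s)$. There are only countably many such points $s$, so it is
enough to show that for each of them the closed set
\begin{equation*}
S=\{h\in G_{B}\mid z_{0}^{hc}=s^{h}\}
\end{equation*}
is null in $G_{B}$. Let $M=G_{B\cup \{s\}}$ and fix $h\in G_{B}$. For $m\in M$ we
have $mh\in S$ if and only if $z_{0}^{m}=s^{hc^{-1}h^{-1}}$. The right-hand side
does not depend on $m$, and $z_{0}^{M}$ is a cell. By (N1) these $m$ form a null
subset of $M$, and by (N3) the set $S$ is null. $\Box $

\begin{proposition}
\label{aeescape}Let $w$ be nonsingular, let $O$ be a cell, $K$ a box and $Y$ a
finite set. Then the Borel set
\begin{equation*}
E=\{(x,g)\in O\times K\mid x^{w(g)}\in \cl(Y,x)\}
\end{equation*}
is null in $O\times K$.
\end{proposition}

\textbf{Proof. }We again argue by induction on the length $n$, and we may assume
that $K$ is adapted to $w$ and $O$. For each critical $j$ define
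\begin{equation*}
T_{j}=\{z\in O_{j}\mid (z^{u_{j}(g)^{-1}},g)\notin E\text{ for almost all }g\in K\}.
\end{equation*}
By Fubini's theorem $T_{j}$ is Borel, and by (N2) the set
\begin{equation*}
E_{j}=\{(x,g)\in E\mid x^{u_{j}(g)}\in T_{j}\}
\end{equation*}
is null in $O\times K$.

Our first claim is that if $j$ is critical and $P\subseteq O_{j}$ is a cell over
$B$, then
\begin{equation}
\text{almost every }z\in P\text{ satisfies }z^{c_{j}}\notin \cl(B,z)\text{ or }z\in T_{j}.
\label{dich}
\end{equation}
By Lemma \ref{aereverse} and Fubini's theorem it suffices to show that
\begin{equation*}
S=\{(z,g)\in P\times K\mid z\in \cl(B,z^{c_{j}})\text{ and }(z^{u_{j}(g)^{-1}},g)\in E\}
\end{equation*}
is null in $P\times K$. For this it is enough to show that $S$ is null in
$P\times L$ for every box $L\subseteq K$ that freezes $B$ along $u_{j}^{-1}$ and
$r_{j}$. Let $O'$ and $Y'$ be as in Lemma \ref{delete}. By that lemma, the map
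$(z,g)\mapsto (z^{u_{j}(g)^{-1}},g)$ sends $S\cap (P\times L)$ into
\begin{equation*}
\{(x,g)\in O'\times L\mid x^{w^{(j)}(g)}\in \cl(Y',x)\}.
\end{equation*}
This set is null in $O'\times L$ by induction, so (\ref{dich}) follows from (N2).

For $x\in O$ let
\begin{equation*}
R_{x}=\{g\in K\mid (x,g)\in E\text{ and }x^{u_{j}(g)}\notin T_{j}\text{ for all critical }j\}.
\end{equation*}
Our second claim is that $R_{x}$ is null in every box $L$ that is $j$-fresh for
$x$. We prove this by downward induction on $j$. Split $L$ into the boxes
$L_{y}$, $y\in P$, as in Lemma \ref{step}. It suffices to show that $R_{x}$ is
null in $L_{y}$ for almost all $y\in P$.

If $j=n$, then $y^{c_{n}}\notin \cl(Y,x)$ for all but countably many $y$, and for
these $y$ the set $R_{x}\cap L_{y}$ is empty. If $j<n$ is not critical, then by
Lemma \ref{step}(b) the box $L_{y}$ is $(j+1)$-fresh for all but countably many
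$y$. If $j$ is critical, then by (\ref{dich}) and Lemma \ref{step}(a), for almost
all $y$ either $L_{y}$ is $(j+1)$-fresh or $y\in T_{j}$. In the latter case
$R_{x}\cap L_{y}$ is empty. Together with (N1) and the inductive hypothesis for
$j+1$, this proves the second claim.

The box $K$ is $1$-fresh for all but countably many $x\in O$. Hence $R_{x}$ is
null in $K$ for almost all $x$, which says that $E\setminus \bigcup_{j}E_{j}$ is
null. As every $E_{j}$ is null, so is $E$. $\Box $

\bigskip

\textbf{Proof of Theorem \ref{random}. }As explained above, we may replace $X$ by
any uncountable orbit $O$, which is then a cell over $\emptyset $. Apply
Proposition \ref{aeescape} with $K=G^{k}$ and $Y=\emptyset $. Since
$x\in \cl(\{x\})$, the pairs $(x,g)$ with $x^{w(g)}=x$ form a null set. By
Fubini's theorem, for almost all $g$ the fixed points of $w(g)$ are null in $O$,
and in particular $w(g)\neq 1$. $\Box $

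\bigskip

\textbf{Proof of Corollary \ref{retract}. }The group $C\ast F_{k}$ is countable.
So by Theorem \ref{random} in the first case, and by Theorem \ref{main} in the
second, almost all (respectively, comeagrely many) $g$ satisfy $w(g)\neq 1$ for
every nonsingular $w\in C\ast F_{k}$. For such $g$ the kernel of the evaluation
map $C\ast F_{k}\rightarrow \langle C,F\rangle $ consists of singular words.
Hence the content map induces a homomorphism
$\langle C,F\rangle \rightarrow F_{k}$ that sends $g_{i}$ to $f_{i}$ and has
kernel $N$. Its restriction to $F$ is an isomorphism, so $F$ is free of rank $k$
and is a complement to $N$. $\Box $

\bigskip

\textbf{Proof of Corollary \ref{examples}. }All these groups are second countable
and locally compact. In the first two cases let $X$ be the boundary of the tree.
It is shown in \cite{abert} that point stabilizers are closed and that
$G_{Y\cup \{x\}}$ has measure zero in $G_{Y}$ whenever $Y$ is finite and
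$x\notin Y$. So every orbit of $G_{Y}$ outside $Y$ is uncountable, and Theorem
\ref{random} applies.

In the third case let $G$ act on the space $X=\mathbb{F}_{p}^{\mathbb{N}}$ of row
vectors. Point stabilizers are closed. Let $Y$ be finite and let $x$ lie outside
the linear span of $Y$. For large $m$ there is a linear functional $\varphi $,
depending only on the first $m$ coordinates, that vanishes on $Y$ and has
$\varphi (x)=1$. For every $t\in X$ whose first $m$ coordinates are zero, the map
$z\mapsto z+\varphi (z)t$ belongs to $G_{Y}$ and sends $x$ to $x+t$. Thus the
countable orbits of $G_{Y}$ all lie in the span of $Y$, which is finite, and
Theorem \ref{random} applies again. $\Box $

\end{document}
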